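# Failure of Convergence for the Linearized Circle Packing Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** By the Koebe–Andreev–Thurston theorem, every planar triangulation is the tangency graph of a circle packing. Large packings are computed in practice with the linearized algorithm of Orick, Stephenson and Collins (GOpack), which alternates a weighted Tutte embedding with a local update of the radii. Whether this iteration always converges to the packing has been an open problem.

We show that it does not. On an explicit family of stacked triangulations, it fails to converge to the packing from almost every choice of initial radii. Damping the update by any fixed factor does not help.

The obstruction is local. Every packing becomes an unstable fixed point after $3n-4$ vertices are suitably inserted into any one face, for large $n$. The derivative of the iteration then has eigenvalues asymptotic to $\kappa n/\mu$, where $\kappa>0$ is explicit and $\mu$ is any nonzero root of $e^\mu=1+\mu$.

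## 1 Introduction

The circle packing theorem [1, 10, 15] states that the vertices of a planar triangulation can be represented by circles with disjoint interiors, with adjacent vertices represented by tangent circles. These packings give canonical drawings of planar graphs, and they approximate the Riemann map [14].

As an example, start with three mutually tangent circles and repeatedly inscribe a new circle in an interstice. The resulting triangulations are called *stacked*, and their radii are given by Descartes' formula. For general triangulations the radii cannot be expressed by radicals [2], so they are computed iteratively.

Orick, Stephenson and Collins [13] introduced an iteration that needs one sparse linear solve per step. Approximate radii define edge conductances. These define a Tutte embedding [16], and new radii are read off from the embedding. In experiments on up to a million vertices, the running time is roughly linear. Dong, Lee and Quanrud [6, §1.1] describe the method as the practical state of the art and record that no proof of convergence is known.

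We answer the convergence question in the negative, already for stacked triangulations. The examples contain a long chain of small circles between two large ones. In the Tutte embedding this chain behaves like a string under tension. An error in one radius pulls the string sideways and tilts a positive fraction of its links. If each link carries an asymmetric pair of smaller circles, the tilt produces a new error at every tilted link. The gain of this feedback is proportional to the length of the chain.

**Related work.** Other circle packing algorithms do have guarantees. Mohar [12] gave a polynomial time algorithm, and Chow and Luo [3] proved exponential convergence of the combinatorial Ricci flow. Following the variational approach of Colin de Verdière [4], Dong, Lee and Quanrud [6] obtained expected running time $\widetilde O(N\log(R/\varepsilon))$ for $N$ circles with ratio of radii $R$. In our examples $R=O(N^2)$, so the instances themselves are easy. The algorithm studied here is different from the earlier one of Collins and Stephenson [5].

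We use Dubejko's computation [7] showing that the centers of a packing are discrete harmonic. The passage from an unstable eigenvalue to a null set of convergent orbits is standard; see [11] for its use in optimization.

## 2 Problem statements and results

We first define the iteration and then state our theorems.

### 2.1 Problem statements

Let $K$ be a triangulation of a closed disk. A *label* assigns a number $r_v>0$ to each vertex. A *packing* of $K$ is a family of circles with disjoint interiors, tangent along the edges of $K$, whose centers give a straight-line embedding of $K$.

Given a label, define for each face $f=vv'v''$ and each edge $vv'$

$$\rho_f=\sqrt{\frac{r_vr_{v'}r_{v''}}{r_v+r_{v'}+r_{v''}}},\qquad c_{vv'}=\sum_{f\supset vv'}\frac{\rho_f}{r_v+r_{v'}}. \tag{1}$$

Here $\rho_f$ is the inradius of the triangle formed by the centers of three mutually tangent circles with these radii. One step $r\mapsto F(r)$ of the algorithm is as follows.

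1. Choose positions $z_v\in\mathbb R^2$ for the boundary vertices.
2. Position the interior vertices by solving
$$(Lz)_v:=\sum_{v'\sim v}c_{vv'}(z_v-z_{v'})=0. \tag{2}$$
3. For a face $f=vv'v''$ of this drawing, let $\theta_{v,f}$ be its angle at $v$. Its *sector radius* at $v$ is $\sigma_{v,f}=\frac12(|z_v-z_{v'}|+|z_v-z_{v''}|-|z_{v'}-z_{v''}|)$. Give each interior vertex its *effective radius*
$$F(r)_v=\Big(\frac1{2\pi}\sum_{f\ni v}\theta_{v,f}\,\sigma_{v,f}^2\Big)^{1/2}. \tag{3}$$
4. Update the boundary labels.

Steps 1 and 4 depend on the boundary value problem being solved, and we allow them to be very general. A *boundary rule* for a given packing is a pair of $C^1$ maps. The first gives the boundary positions in terms of the boundary labels. The second gives the new boundary labels in terms of the old ones and the positions of the vertices of $K$. Both need only be defined near the data of the packing, and they must reproduce those data. The label of the packing is then a fixed point of $F$, by Lemma 4 below.

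A triangulation of the sphere with one face removed has three boundary vertices, and their circles can be fixed in advance. The *fixed rule* keeps them at three mutually tangent unit circles. For this rule we regard $F$ as a map on the interior labels. The drawing (2) is then an embedding with nondegenerate faces for every label [8, 16], so $F$ is real analytic on the whole positive orthant.

We also allow damping. For $0<\tau\le1$, put $F_\tau(r)=(1-\tau)r+\tau F(r)$.

**Problem 1** [Convergence problem]. *Do the iterates of $F$, or of some $F_\tau$, converge to the packing on every triangulation? Is the packing at least a stable fixed point?*

### 2.2 Our results

To *stack* a vertex in a face is to insert it there and join it to the three corners. Fix a face $\Delta=w^-w^+v_0$ of $K$. For $n\ge3$, define $K_n$ in two stages.

1. For $j=1,\dots,n$, stack $v_j$ in the face $w^-w^+v_{j-1}$. Call the result $K_n^0$.
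2. For $j=3,\dots,n$, stack $a_j$ in the face $w^-v_{j-1}v_j$, and then $b_j$ in the face $w^-a_jv_j$.

A packing of $K$ extends to $K_n$ by inscribing circles. We use the same boundary rule for $K_n$ as for $K$. Note that if $\Delta$ has no boundary vertex, no face at the boundary has changed. Put

$$\kappa=\frac1\pi\Big(\frac{43}{60}\arctan\frac23+\frac{59}{780}\arctan\frac12\Big)-\frac{73}{520}=0.00491\ldots$$

**Theorem 2** [Instability]. *Fix any triangulation $K$, packing, boundary rule and face $\Delta$. Let $r^*$ be the label of the extended packing of $K_n$.*

1. *For each nonzero root $\mu$ of $e^\mu=1+\mu$, the derivative $DF(r^*)$ has an eigenvalue $(\kappa/\mu+o(1))\,n$ as $n\to\infty$.*
2. *For all sufficiently large $n$, it has an eigenvalue with real part greater than $1$. For these $n$ and every $\tau\in(0,1]$, there is a neighborhood of $r^*$ that almost every $F_\tau$-orbit starting in it leaves.*

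An orbit that leaves such a neighborhood could still return and converge. The next theorem excludes this for almost every orbit.

**Theorem 3** [Failure from almost every label]. *Let $K$ be a single triangle with the fixed rule. There is $n_0$ such that, for every $n\ge n_0$ and every $\tau\in(0,1]$, the set*

$$\{r:\ F_\tau^m(r)\to r^*\text{ as }m\to\infty\}$$

*of interior labels of $K_n$ has Lebesgue measure zero.*

The drawings also fail to converge to the centers of the packing, since by (3) that would force the labels to converge to $r^*$.

**Structure of the paper.** Section 3 linearizes the iteration. Sections 4 and 5 prove Theorems 2 and 3, and Section 6 lists remaining questions. Proofs of the auxiliary lemmas are in the appendices.

## 3 Preliminaries

By (1), the operator $L$ is a sum of contributions from the faces.

**Lemma 4** [Subdivision]. *The centers of a packing satisfy (2). Moreover, suppose a face of a packing is subdivided without subdividing its edges, and the packing is extended. Let $L^\Delta$ be the contribution of the undivided face, and $L'$ that of the subdivision. For every affine function $g$ on the plane, $L'g=0$ at the new vertices and $L'g=L^\Delta g$ at the three corners.*

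We extend functions on the vertices affinely over each face. Suppose a packed triangulation with operator $L'$ subdivides one with operator $L$ in this way. Let $h_v$ be the function on the coarser triangulation that equals $1$ at an interior vertex $v$ and $0$ at its other vertices. Lemma 4 and the symmetry of $L$ and $L'$ give, for every function $d$ on the finer triangulation,

$$(Ld)_v=\sum_{v'}h_v(z_{v'})\,(L'd)_{v'}. \tag{4}$$

**The derivative at a packing.** Write a variation of the label as $\dot r_v=r_vu_v$, and let $J$ be the derivative of $F$ in these coordinates. Let $\nu_{vv'}$ be the unit vector from $z_v$ to $z_{v'}$. Differentiating (2) shows that the displacement $d=\dot z$ satisfies $Ld=S$ at interior vertices, where

$$S_v=\sum_{f\ni v}\ \sum_{v'\in f\setminus v}\Big(\dot\rho_f-\rho_f\frac{\dot r_v+\dot r_{v'}}{r_v+r_{v'}}\Big)\nu_{vv'}. \tag{5}$$

We use (5) to define $S_v$ at all vertices, so that $\sum_vS_v=0$.

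At a packing, all sector radii at $v$ equal $r_v$. The angles at an interior vertex always sum to $2\pi$. Hence

$$(Ju)_v=\frac1{2\pi r_v}\sum_{f\ni v}\theta_{v,f}\,\dot\sigma_{v,f}. \tag{6}$$

**Lemma 5** [Sector radii]. *On every nondegenerate triangle, $|\dot\sigma_{v,f}|/\sigma_{v,f}$ is at most an absolute constant times $\|\nabla d|_f\|$.*

**Lemma 6** [Unstable fixed points]. *Suppose the derivative of a $C^1$ map at a fixed point has an eigenvalue of modulus greater than $1$. Then the fixed point has a neighborhood $U$ such that the points whose forward orbits stay in $U$ form a null set.*

## 4 Proof of Theorem 2

Throughout this section, implicit constants may depend on $K$, its packing and the boundary rule, but not on $n,j,k,m$. Let $\mathbf e_v$ be the variation that equals $1$ at $v$ and $0$ elsewhere. Define

$$\mathcal K(s,t)=\begin{cases}\frac23(s/t)^3,&0<s<t<1,\\[2pt]-\frac13,&0<t<s<1.\end{cases}$$

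The theorem rests on the following description of $J$.

**Lemma 7** [Limit of the derivative]. *There are vectors $B,C\in\mathbb R^3$ with $C^{T}B=\kappa$ for which the following holds. The vectors $\mathbf e_{v_j},\mathbf e_{a_j},\mathbf e_{b_j}$, $3\le j\le n$, can be completed to a basis by a fixed number of further vectors, so that:*

1. *the entries of $J$ in this basis are bounded independently of $n$;*
2. *if $j/n\to s$ and $k/n\to t$, with $s\neq t$ in $(0,1)$, then the $3\times3$ block $J_{jk}$ tends to $\mathcal K(s,t)BC^{T}$.*

### 4.1 Summary of the construction

Apply a similarity so that the circles of $w^\pm$ have centers $(\pm R_\pm,0)$ and radii $R_\pm$, where $1/R_-+1/R_+=2$, and $z_{v_0}$ lies above the $x$-axis.

Inversion in the unit circle sends these two circles to vertical lines at distance $1$. It sends the circle of $v_j$ to a circle of radius $1/2$ centered at $(\xi_1,\xi_2+j)$, for constants $\xi_1,\xi_2$. Therefore

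$$z_{v_j}=(x_j,y_j)=\frac{(\xi_1,\xi_2+j)}{D_j},\qquad r_{v_j}=\frac1{2D_j},\qquad D_j=\xi_1^2+(\xi_2+j)^2-\tfrac14 .$$

With $\ell_j=|z_{v_{j-1}}-z_{v_j}|$, this gives

$$y_j\sim j^{-1},\qquad \ell_j\sim2r_{v_j}\sim j^{-2},\qquad (z_{v_{j-1}}-z_{v_j})/\ell_j\to(0,1). \tag{7}$$

We call the union of the two triangles $w^\pm v_{j-1}v_j$ *cell $j$*. Within it we write $p=v_j$, $q=v_{j-1}$, $a=a_j$, $b=b_j$, and use the coordinates

$$X=(y-y_j)/\ell_j,\qquad Y=\tfrac12+(x-x_j)/\ell_j.$$

As $j\to\infty$, the circles of $w^-$ and $w^+$ tend to the lines $Y=0$ and $Y=1$. The other four tend to the Ford circles with centers

$$p=(0,\tfrac12),\quad b=(\tfrac13,\tfrac1{18}),\quad a=(\tfrac12,\tfrac18),\quad q=(1,\tfrac12). \tag{8}$$

Each of these has radius equal to its $Y$-coordinate.

The three factors in Lemma 7 correspond to three stages of a step. A change of label in cell $k$ puts a horizontal load on the chain, measured by $C$. The load shears cell $j$, by an amount measured by $\mathcal K$. The shear changes the effective radii there, by an amount measured by $B$.

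### 4.2 How the construction implies Theorem 2

Let $\mu\ne0$ satisfy $e^\mu=1+\mu$, and put

$$\psi(s)=1-e^{-\mu s}\big(1+\mu s+\tfrac12\mu^2s^2\big).$$

Then

$$\int_s^1\frac{\psi(t)}{t^3}\,dt=\frac{1-e^{-\mu s}(1+\mu s)}{2s^2},$$

because both sides have the same derivative and vanish at $s=1$. The function $g(s)=\int_0^1\mathcal K(s,t)\psi(t)\,dt$ therefore satisfies

$$g'(s)=2s^2\int_s^1\frac{\psi(t)}{t^3}\,dt-\psi(s)=\tfrac12\mu^2s^2e^{-\mu s}=\psi'(s)/\mu .$$

Since $g(0)=\psi(0)=0$, we have $g=\psi/\mu$. So the compact operator $T$ on $L^2([0,1];\mathbb C^3)$ with kernel $\mathcal K(s,t)BC^T$ has the eigenfunction $\psi B$, with eigenvalue $\kappa/\mu$.

Let $D$ be the number of extra basis vectors in Lemma 7, and work in $L^2([0,1];\mathbb C^3)\oplus\mathbb C^D$. Identify the extra vectors with the standard basis of $\mathbb C^D$. Identify the three vectors of index $j$ with $\sqrt n\,\mathbf 1_{((j-1)/n,\,j/n]}$ times the standard basis of $\mathbb C^3$. Extend $J/n$ by zero on the orthogonal complement.

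The main block of $J/n$ is now an integral operator whose kernel equals $J_{jk}$ on the corresponding square. By Lemma 7 and dominated convergence, it tends to $T$ in Hilbert–Schmidt norm. The $D$ remaining rows and columns have norm $O(n^{-1/2})$. Thus $J/n\to T\oplus0$ in operator norm.

An isolated eigenvalue of a norm limit is a limit of points in the spectra of the approximating operators [9, Ch. IV, §3]. Nonzero eigenvalues of a compact operator are isolated, so part 1 follows.

By Hadamard's factorization theorem, $e^\mu-1-\mu$ has infinitely many zeros. Choose one with $|1+\mu|>1$. Then $\operatorname{Re}\mu=\log|1+\mu|>0$, and hence $\operatorname{Re}(\kappa/\mu)>0$. For large $n$, the corresponding eigenvalue $\lambda$ of $J$ has real part greater than $1$. So does the eigenvalue $1+\tau(\lambda-1)$ of $DF_\tau(r^*)$, for every $\tau>0$. Lemma 6 gives part 2. ∎

### 4.3 Computing the derivative

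We state one lemma for each of the three stages. Let $L^0$ be the operator of the packed triangulation $K_n^0$. With $h_{v_m}$ taken on $K_n^0$, define the *load* at $v_m$, for $1\le m\le n$, by

$$P_m=\sum_v h_{v_m}(z_v)S_v .$$

Put $C=(-\frac7{12},\frac13,\frac14)^T$. Write $C_v$ for its first, second or third entry according as $v$ is $v_k$, $a_k$ or $b_k$.

**Lemma 8** [Load]. *Let $u=\mathbf e_v$, where $v$ is an inserted vertex of index $k$. Then $S$ is supported on $v$ and its neighbors. It is $O(k^{-1})$ at $w^\pm$ and $O(k^{-2})$ elsewhere. The loads are $O(k^{-2})$ and vanish unless $|m-k|\le1$. As $k\to\infty$ with $k<n$,*

$$k^2\sum_mP_m\to(-C_v,0).$$

Let $G_m$ be the function on $K_n^0$ that vanishes at the vertices of $K$ and satisfies $(L^0G_m)_{v_i}=\delta_{im}$ for $1\le i\le n$.

**Lemma 9** [Green's function]. *We have $|G_m|=O(m)$, and $|\nabla G_m|=O(m^2)$ on every face. If $j/n\to s$ and $m/n\to t$, with $s\ne t$ in $(0,1)$, then on both triangles of cell $j$*

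$$m^{-2}\nabla G_m\to-\mathcal K(s,t)\,(0,1).$$

**Lemma 10** [Shear]. *For the displacement $d(x,y)=(y,0)$, the values of (6) at $(v_j,a_j,b_j)$ tend to a vector $B$ as $j\to\infty$ with $j<n$. This vector satisfies $C^TB=\kappa$.*

**Proof of Lemma 7.** We examine three kinds of variation.

*Inserted vertices.* Let $u=\mathbf e_v$ with $v$ of index $k$. Write $d=d^0+d^1+d^2$, where $d^0$ interpolates $d$ on $K$ and $d^0+d^1$ interpolates $d$ on $K_n^0$.

By (4), $d^0$ solves a fixed Dirichlet problem on $K$. Its boundary values are zero, and its right-hand side is bounded by $\sum|S_{v'}|=O(1/k)$. So $d^0$ and its gradient are $O(1/k)$.

By (4) and Lemma 4, $d^1=\sum_mP_mG_m$. By Lemmas 8 and 9, it is $O(1/k)$ and its gradient is $O(1)$.

The remainder $d^2$ vanishes at the vertices of $K_n^0$, and by Lemma 4 it satisfies $Ld^2=S$ at each pair $a_j,b_j$. These $2\times2$ systems have uniformly bounded inverses, since $c_{a_jv_j}$ and $c_{b_jv_j}$ are bounded below by (8). Thus $d^2$ is supported in cells $k$ and $k+1$ and is $O(k^{-2})$. The faces in those cells have inradius of order $k^{-2}$, so $\nabla d^2=O(1)$.

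Lemma 5 and (6) now give $Ju=O(1)$ at all inserted vertices. At the vertices of $K$ we have $Ju=O(\max|d|)=O(1/k)$, directly from (6) or from the boundary rule.

Let $j/n\to s$ and $k/n\to t$, with $s\ne t$ in $(0,1)$. By Lemmas 8 and 9, on every face in cells $j$ and $j+1$, the gradient of $d$ tends to $\mathcal K(s,t)C_v$ times the gradient of $(y,0)$. By Lemmas 5 and 10, the values of $Ju$ at $(v_j,a_j,b_j)$ tend to $\mathcal K(s,t)C_vB$.

*Vertices of $K$ other than $w^\pm$.* For $u=\mathbf e_v$, the source $S$ is independent of $n$ and is supported on the vertices of $K$ and $v_1$. The boundary displacement is also independent of $n$. The same decomposition gives $Ju=O(1)$ everywhere.

*Two further variations.* In place of $\mathbf e_{w^\pm}$, take the variations that equal $1$ and $x$, respectively, at the vertices in the closed triangle $\Delta$, and vanish elsewhere. They are the relative variations of the radii when the circles of these vertices move under the Möbius flows $\dot z=z$ and $\dot z=z^2/2$.

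Along either flow, the labels in $\Delta$ remain those of a packing of the subdivided triangle. By Lemma 4, the solution of (2) at the vertices of $K$ is the same as if $\Delta$ were undivided. Inside $\Delta$, it is an affine image of the deformed packing. The affine map is independent of $n$, so Lemma 5 again gives $Ju=O(1)$ everywhere.

These two variations are uniformly bounded, and their restrictions to $\{w^-,w^+\}$ are linearly independent. So they complete the other vectors to a basis. Passing to this basis changes the remaining coordinates of any $Ju$ by $O(|(Ju)_{w^-}|+|(Ju)_{w^+}|)$, and the two new coordinates obey the same bound. This quantity is bounded in every column and is $O(1/k)$ in the columns of index $k$. Both assertions follow. ∎

## 5 Proof of Theorem 3

Let $K$ be a single triangle with the fixed rule. We must rule out that one step of the algorithm sends a set of positive measure into a null set.

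**Lemma 11** [Nonsingularity]. *For every $n\ge3$ and $\tau\in(0,1]$, the determinant of $DF_\tau$ on $K_n$ is not identically zero.*

This determinant is real analytic, so its zero set is null. Away from that set, $F_\tau$ is a local diffeomorphism. Hence preimages of null sets under $F_\tau$ are null.

The fixed rule resets the boundary labels to $1$. An eigenvector with nonzero eigenvalue therefore vanishes on the boundary, and Theorem 2 applies to $F$ as a map on interior labels. Choose $n_0$ so that its second part holds for all $n\ge n_0$.

Let $W$ be the null set of labels whose orbits stay in the neighborhood given by Lemma 6. Every orbit converging to $r^*$ eventually enters $W$. Its initial label thus lies in $\bigcup_{m\ge0}F_\tau^{-m}(W)$, which is null. ∎

## 6 Discussions

Formula (6) is unchanged if the quadratic mean in (3) is replaced by another power mean with the same weights. Theorem 2 therefore holds for those variants too. Several questions remain.

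1. Our thresholds for $n$ are not explicit. For the roots $\mu\approx2.09\pm7.46i$, the leading term $\kappa n/\mu$ reaches modulus $1$ near $n=1600$. What is the smallest unstable triangulation?
2. Theorem 3 concerns almost every label. It does not decide the fate of a particular one, such as the constant label, and it does not describe where typical orbits go.
3. The vertices $w^\pm$ have degree of order $n$. Does the algorithm converge on triangulations of small maximum degree?

## References

[1] E. M. Andreev. On convex polyhedra of finite volume in Lobachevskii space. *Math. USSR-Sb.* 12, 1970.

[2] M. J. Bannister, W. E. Devanny, D. Eppstein and M. T. Goodrich. The Galois complexity of graph drawing. arXiv:1408.1422.

[3] B. Chow and F. Luo. Combinatorial Ricci flows on surfaces. *J. Differential Geom.* 63, 2003.

[4] Y. Colin de Verdière. Un principe variationnel pour les empilements de cercles. *Invent. Math.* 104, 1991.

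[5] C. R. Collins and K. Stephenson. A circle packing algorithm. *Comput. Geom.* 25, 2003.

[6] S. Dong, Y. T. Lee and K. Quanrud. Computing circle packing representations of planar graphs. *SODA*, 2020. arXiv:1911.00612.

[7] T. Dubejko. Random walks of circle packings. arXiv:math/9508215.

[8] M. S. Floater. One-to-one piecewise linear mappings over triangulations. *Math. Comp.* 72, 2003.

[9] T. Kato. *Perturbation Theory for Linear Operators.* Springer, 1966.

[10] P. Koebe. Kontaktprobleme der konformen Abbildung. *Ber. Sächs. Akad. Wiss. Leipzig* 88, 1936.

[11] J. D. Lee, M. Simchowitz, M. I. Jordan and B. Recht. Gradient descent only converges to minimizers. *COLT*, 2016.

[12] B. Mohar. A polynomial time circle packing algorithm. *Discrete Math.* 117, 1993.

[13] G. L. Orick, K. Stephenson and C. Collins. A linearized circle packing algorithm. *Comput. Geom.* 64, 2017.

[14] B. Rodin and D. Sullivan. The convergence of circle packings to the Riemann mapping. *J. Differential Geom.* 26, 1987.

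[15] W. P. Thurston. *The Geometry and Topology of Three-Manifolds.* Princeton lecture notes, Chapter 13.

[16] W. T. Tutte. How to draw a graph. *Proc. London Math. Soc.* 13, 1963.

# Appendices

## 7 Appendix 1: Proofs of the preliminary lemmas

**Proof of Lemma 4.** Identify the plane with $\mathbb C$. Let $f=vv'v''$ be a positively oriented face with incenter $o$. Its incircle touches the two sides at $v$ at the points $t',t''$ where the circle of $v$ touches those of $v',v''$. So $o-t'=i\rho_f\nu_{vv'}$ and $o-t''=-i\rho_f\nu_{vv''}$. The contribution of $f$ to $(Lz)_v$ is

$$-\rho_f(\nu_{vv'}+\nu_{vv''})=i(t''-t').$$

Around an interior vertex these terms telescope to zero, as in [7]. At a corner of a subdivided face they telescope to the term of the undivided face. Every affine function is a linear combination of $1$, $\operatorname{Re}z$ and $\operatorname{Im}z$. ∎

**Proof of Lemma 5.** Let $e,e'$ be the edge vectors at $v$, and put $M_\pm=|e||e'|\pm e\cdot e'$. Then $\sigma_{v,f}$ equals $M_+$ divided by the perimeter, and $M_+M_-=\det(e,e')^2$.

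The logarithmic derivatives of the perimeter and the determinant are $O(\|\nabla d\|)$. Also $|\dot M_\pm|\le4\|\nabla d\||e||e'|$, and one of $M_\pm$ is at least $|e||e'|$. That one has logarithmic derivative $O(\|\nabla d\|)$, and by the product formula so does the other. ∎

**Proof of Lemma 6.** Let $A$ be the derivative. Split the space into invariant subspaces $E^u\oplus E^s$, belonging to the eigenvalues of modulus $>1$ and $\le1$. For small $\eta>0$, choose norms so that $A$ expands $E^u$ by at least $1+4\eta$ and has norm at most $1+\eta$ on $E^s$. Use the maximum norm on the sum. Let $U$ be a ball on which the derivative is within $\eta$ of $A$.

Suppose two points of $U$ have a difference $\delta$ with $|\delta^s|\le|\delta^u|$. The difference of their images has $E^u$-component at least $(1+3\eta)|\delta^u|$ and $E^s$-component at most $(1+2\eta)|\delta^u|$. Iterating, two distinct points whose orbits stay in $U$ cannot differ by a vector in $E^u$. The set of such points is measurable and meets each translate of $E^u$ at most once. It is null by Fubini's theorem. ∎

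## 8 Appendix 2: Load, Green's function and shear

The table lists limits as $j\to\infty$ for the faces of cell $j$. Each corner entry is the pair $\big(\tan(\theta/2),\ 2\dot\sigma/\ell_j\big)$. The inradii and the values $\tan(\theta_{v,f}/2)=\rho_f/r_v$ follow from (1) and (8). The values $\dot\sigma$ refer to the shear and are derived in the proof of Lemma 10.

| face | $\rho_f/\ell_j$ | at $p$ | at $q$ | at $a$ | at $b$ |
|---|---|---|---|---|---|
| $pqa$ | $1/6$ | $(1/3,\,-3/5)$ | $(1/3,\,3/5)$ | $(4/3,\,0)$ | |
| $pab$ | $1/14$ | $(1/7,\,-41/65)$ | | $(4/7,\,2/65)$ | $(9/7,\,19/195)$ |
| $w^-pb$ | $1/6$ | $(1/3,\,-3/5)$ | | | $(3,\,1/15)$ |
| $w^-ba$ | $1/12$ | | | $(2/3,\,3/13)$ | $(3/2,\,-4/39)$ |
| $w^-aq$ | $1/4$ | | $(1/2,\,4/5)$ | $(2,\,-1/5)$ | |
| $w^+pq$ | $1/2$ | $(1,\,1)$ | $(1,\,-1)$ | | |

Note that $v_j$ is the vertex $p$ of cell $j$ and the vertex $q$ of cell $j+1$.

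**Proof of Lemma 8.** Only the faces $f=vv'v''$ containing $v$ contribute to (5), and there are boundedly many of them. For each,

$$\dot\rho_f=\frac{\rho_f}2\Big(1-\frac{r_v}{r_v+r_{v'}+r_{v''}}\Big),$$

so its contribution is $O(\rho_f)$.

This is $O(k^{-2})$, except for the face $w^-w^+v_n$ when $v=v_n$, where $\rho_f$ has order $1/n$. In that face

$$|\nu_{v_nw^-}+\nu_{v_nw^+}|=2\cos(\theta_{v_n,f}/2)\le2r_{v_n}/\rho_f=O(1/n),$$

and the terms of (5) containing $\dot r_{v_n}$ are $O(n^{-3})$. Its contribution at $v_n$ is therefore still $O(n^{-2})$. This proves the assertions about support and size.

Now let $k<n$ be large. On the support of $S$, we have $\sum_mh_{v_m}=0$ at $w^\pm$ and $\sum_mh_{v_m}=1+O(\ell_k)$ elsewhere. Since $\sum S_{v'}=0$,

$$\sum_mP_m=-S_{w^-}-S_{w^+}+o(\ell_k).$$

In a face containing $v$ and $w^\pm$, we have $2\dot\rho_f\sim\rho_f$, and both unit vectors from $w^\pm$ tend to $(\mp1,0)$. The remaining terms of (5) at $w^\pm$ are $O(\ell_k^2)$. Hence

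$$\sum_mP_m=-\Big(\sum_{f\ni v,w^-}\rho_f-\sum_{f\ni v,w^+}\rho_f\Big)(1,0)+o(\ell_k).$$

After division by $\ell_k$, the bracket tends to

$$\tfrac16+\tfrac14-\tfrac12-\tfrac12=-\tfrac7{12},\qquad \tfrac1{12}+\tfrac14=\tfrac13,\qquad \tfrac16+\tfrac1{12}=\tfrac14$$

for $v=v_k,a_k,b_k$ respectively. ∎

**Proof of Lemma 9.** Let $c_j$ be the conductance of $v_{j-1}v_j$ in $K_n^0$. By (1) and (7), $c_j\to1$.

On functions vanishing at $w^\pm$, the equation $L^0g=0$ along the chain is a three-term recurrence. By Lemma 4, the sequence $y_j$ solves it at $v_1,\dots,v_n$. Reduction of order gives a second solution at $v_1,\dots,v_{n-1}$:

$$\varphi_j=3y_j\sum_{i=1}^j\frac1{c_iy_{i-1}y_i},\qquad \varphi_0=0,\qquad c_j(\varphi_jy_{j-1}-\varphi_{j-1}y_j)=3 .$$

Consequently

$$G_m(v_i)=\tfrac13\,\varphi_{\min(i,m)}\,y_{\max(i,m)} .$$

By (7), $\varphi_j\sim j^2$, so $|G_m|=O(m)$. Moreover,

$$(\varphi_j-\varphi_{j-1})\,y_j=3/c_j-\varphi_j(y_{j-1}-y_j)\to2 .$$

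Extend $\varphi$ by zero at $w^\pm$. On either triangle of cell $j$, its derivative in the direction $\nu_{v_jv_{j-1}}$ is asymptotic to $-2j^3$. Its derivative in the direction $\nu_{w^\pm v_j}$ is $O(j^2)$. These directions tend to $(0,1)$ and $(\mp1,0)$, so $\nabla\varphi=-2j^3\big((0,1)+o(1)\big)$.

On cells $j\le m$ we have $\nabla G_m=\frac13y_m\nabla\varphi$. On cells $j>m$, and on the face $w^-w^+v_n$, we have $\nabla G_m=\frac13\varphi_m(0,1)$. The gradient bound and the limit follow. ∎

**Proof of Lemma 10.** In the coordinates of (8), the displacement is $\dot X=0$, $\dot Y=X$, up to a translation. An edge with coordinate differences $(\delta X,\delta Y)$ changes length at the rate $\delta X\,\delta Y/\sqrt{\delta X^2+\delta Y^2}$. In units of $\ell_j$, the limiting rates for $pq,\ pa,\ qa,\ pb,\ ab$ are

$$0,\qquad-\tfrac3{10},\qquad\tfrac3{10},\qquad-\tfrac4{15},\qquad\tfrac5{78}.$$

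Let $w=w^\pm$ and $v,v'\in\{p,q,a,b\}$. Since $d_w=0$, the difference $|z_v-z_w|-|z_{v'}-z_w|$ changes at the rate

$$\nu_{wv}\cdot(d_v-d_{v'})+(\nu_{wv}-\nu_{wv'})\cdot d_{v'}=\mp\ell_j(X_v-X_{v'})+o(\ell_j).$$

Here we used $|\nu_{wv}-\nu_{wv'}|=O(\ell_j)$ and $|d_{v'}|=O(1/j)$. Substituting in the definition of $\sigma$ gives the second entries of the table.

For each vertex, sum the arctangent of the first entry times the second entry over its corners. With $\alpha=\arctan\frac12$ and $\beta=\arctan\frac23$, the three sums are

$$\begin{aligned}
\Sigma_v&=-\tfrac{41}{65}\arctan\tfrac17-\tfrac35\arctan\tfrac13+\tfrac45\arctan\tfrac12=\tfrac{\pi}{130}+\tfrac9{65}\alpha,\\
\Sigma_a&=\tfrac2{65}\arctan\tfrac47+\tfrac3{13}\arctan\tfrac23-\tfrac15\arctan2=-\tfrac{11\pi}{130}+\tfrac{11}{65}\alpha+\tfrac15\beta,\\
\Sigma_b&=\tfrac{19}{195}\arctan\tfrac97+\tfrac1{15}\arctan3-\tfrac4{39}\arctan\tfrac32=-\tfrac{2\pi}{195}-\tfrac2{65}\alpha+\tfrac15\beta .
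\end{aligned}$$

By (6) and the radii in (8), $B=\frac1\pi(\Sigma_v,4\Sigma_a,9\Sigma_b)^T$. Therefore

$$\pi\,C^TB=-\tfrac7{12}\Sigma_v+\tfrac43\Sigma_a+\tfrac94\Sigma_b=\tfrac{43}{60}\beta+\tfrac{59}{780}\alpha-\tfrac{73}{520}\pi=\pi\kappa .$$

The bounds $\alpha>0.46$, $\beta>0.58$ and $\pi<3.15$ show that $\kappa>0$. ∎

## 9 Appendix 3: Proof of Lemma 11

We have $z_{w^\pm}=(\pm1,0)$ and $z_{v_0}=(0,\sqrt3)$, so $0<F(r)_v\le2$.

First let $\tau<1$, and let $r'$ be a label with all entries greater than $2$. The map $r\mapsto(r'-\tau F(r))/(1-\tau)$ sends the box

$$\prod_v\Big[\frac{r'_v-2}{1-\tau},\ \frac{r'_v}{1-\tau}\Big]$$

to itself. By Brouwer's theorem, $r'$ lies in the image of $F_\tau$. This image has nonempty interior, so Sard's theorem proves the lemma in this case.

For $\tau=1$, we take interior labels $\varepsilon^2R_v$ and let $\varepsilon\to0$. Below, *analytic* means extending real analytically in $(\varepsilon,R)$ across $\varepsilon=0$.

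### 9.1 The limiting drawing

The conductance of an edge between interior vertices is analytic. Its value $c^0>0$ at $\varepsilon=0$ is given by (1) for the label $R$, with $\rho_f=\sqrt{R_vR_{v'}}$ for a face $w^\pm vv'$.

For an edge from an interior vertex to the boundary, $c/\varepsilon$ is analytic. Put $\alpha=\sqrt{R_{v_1}/2}$ and $\beta=\sqrt{R_{v_n}/2}$. At $\varepsilon=0$, the value of $c/\varepsilon$ is $2\alpha$ on $v_1v_0$, $\alpha$ on $v_1w^\pm$, $\beta$ on $v_nw^\pm$, and zero on the other such edges.

Substitute $z_v=Z+\varepsilon\zeta_v$ in (2), with $\zeta_{v_1}=0$, and divide by $\varepsilon$:

$$\sum_{v'\text{ interior}}c_{vv'}(\zeta_v-\zeta_{v'})+\sum_{v'\text{ boundary}}\frac{c_{vv'}}\varepsilon\,(Z+\varepsilon\zeta_v-z_{v'})=0 .$$

At $\varepsilon=0$ this square system has a unique solution. Indeed, summing over $v$ determines $Z$, and connectedness of the interior graph then determines $\zeta$. So $Z$ and $\zeta$ are analytic, and at $\varepsilon=0$

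$$Z=(0,h),\qquad h=\frac{\sqrt3\,\alpha}{2\alpha+\beta},\qquad \zeta_v=(0,-U_v).$$

Here $U$ is the potential in the network $c^0$ with $U_{v_1}=0$ and a current $I=2\beta h$ from $v_n$ to $v_1$.

This network consists of the cells $2,\dots,n$ in series. By the maximum principle, the following *gaps* are positive:

$$g_2=U_{v_2}-U_{v_1},\qquad g_j=U_{a_j}-U_{v_{j-1}},\quad g_j'=U_{b_j}-U_{a_j},\quad g_j''=U_{v_j}-U_{b_j}\quad(j\ge3).$$

### 9.2 From labels to gaps

We claim that $R\mapsto(h,\text{gaps})$ is a local diffeomorphism at some point. Both sides have $3n-4$ coordinates.

In a cell $j\ge3$, drop the index $j$ and the superscript of $c^0$. Kirchhoff's law gives

$$A_1:=\frac{g''}{g'}=\frac{c_{ab}}{c_{pb}},\qquad A_2:=\frac g{g'+g''}=\frac{c_{pa}+(c_{ab}^{-1}+c_{pb}^{-1})^{-1}}{c_{qa}},$$

$$A_3:=\frac I{g+g'+g''}=c_{pq}+\frac{A_2}{1+A_2}\,c_{qa}.$$

These depend only on the three ratios of the labels in the cell. We show that they are local coordinates for those ratios somewhere.

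Take $(R_p,R_q,R_a,R_b)=(1,\eta^2t^2,A,\eta^2s^2)$, and put $M=\sqrt{A/(1+A)}$ and $M'=(\sqrt A+M)/A$. The quotients $c/\eta$ extend analytically to $\eta=0$. There their values on $pb,\ ab,\ pa,\ qa,\ pq$ are

$$s(1+M),\qquad sM',\qquad\frac{(s+t)M}{1+A},\qquad tM',\qquad t(1+M).$$

At $\eta=0$, the function $A_1=M'/(1+M)$ depends only on $A$. It is nonconstant, being unbounded as $A\to0$. For fixed $A$, the function $A_2$ is affine in $s/t$ with positive slope. Finally, $A_3/\eta$ is $t$ times a positive function of $A$ and $s/t$. The Jacobian in the variables $(A,s/t,t)$ is thus triangular and nonzero for suitable $A$. It remains nonzero for small $\eta>0$.

Use such ratios in every cell $j\ge3$, and take $R_{v_1}=R_{v_2}$. Then the conductance $2\sqrt{R_{v_1}R_{v_2}}/(R_{v_1}+R_{v_2})$ of cell 2 is stationary.

Consider a variation of $R$ that fixes $h$ and all gaps to first order. From cell 2 we get $\dot I=0$. Hence $A_1,A_2,A_3$, and with them the label ratios, are stationary in every cell $j\ge3$. Also $\dot h=\dot I=0$ gives $\dot\beta=\dot\alpha=0$. So the variation is zero, which proves the claim.

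### 9.3 From gaps to effective radii

Let $v\ne v_1,v_n$ be an interior vertex. Every face at $v$ has at most one boundary vertex, and adjacent interior vertices have distinct limits $\zeta$. So $\sigma_{v,f}/\varepsilon$ and the oriented angle $\theta_{v,f}$ are analytic.

A face with three interior vertices becomes collinear at $\varepsilon=0$. At each of its corners either $\theta$ or $\sigma/\varepsilon$ vanishes, so the face contributes nothing to the limit of $F_v^2/\varepsilon^2$.

Next consider a face $w^\pm vv'$ with $g=U_{v'}-U_v>0$, and define $\omega\in(0,\pi/2)$ by $\cot\omega=h$. The limiting pair $(\theta,\sigma/\varepsilon)$ is $(\omega,\ g\cos^2\frac\omega2)$ at $v$ and $(\pi-\omega,\ g\sin^2\frac\omega2)$ at $v'$. At $\varepsilon=0$ we therefore have

$$\frac{2\pi F_v^2}{\varepsilon^2}=\omega\cos^4\tfrac\omega2\cdot Q_v,\qquad Q_v=\sum_{U_{v'}>U_v}(U_{v'}-U_v)^2+\gamma\sum_{U_{v'}<U_v}(U_{v'}-U_v)^2 .$$

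The sums run over the faces $w^\pm vv'$. The coefficient $\gamma=\frac{\pi-\omega}\omega\tan^4\frac\omega2$ is a nonconstant analytic function of $h$.

For $i\in\{1,n\}$, let $H_i(z_{v_i})$ be the contribution to $2\pi F_{v_i}^2$ of the faces with two boundary vertices. The other faces contribute an analytic term that is $O(\varepsilon^2)$. The function $H_i$ is even in $x$, and $z_{v_i}$ has $x$-coordinate $O(\varepsilon)$.

The function $y\mapsto H_i(0,y)$ is analytic and positive on $(0,\sqrt3)$ and tends to zero at one endpoint. It is therefore nonconstant, and has an analytic local inverse near $y=h$ for all $h$ outside a discrete set. Applying this inverse to $2\pi F_{v_i}^2$ gives an analytic quantity $Y_i$. It equals the $y$-coordinate of $z_{v_i}$ up to $O(\varepsilon^2)$.

It follows that

$$\Phi_\varepsilon(R)=\Big(Y_1,\ \frac{Y_1-Y_n}\varepsilon,\ \big(2\pi F_v^2/\varepsilon^2\big)_{v\ne v_1,v_n}\Big)$$

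is analytic, with

$$\Phi_0=\big(h,\ U_{v_n},\ (\omega\cos^4\tfrac\omega2\cdot Q_v)_v\big).$$

For $\varepsilon>0$, the map $\Phi_\varepsilon$ is a smooth function of $F(\varepsilon^2R)$. So it suffices to find a point where $D\Phi_0$ is invertible.

The Jacobian of $(U_{v_n},(Q_v)_v)$ with respect to the gaps is a polynomial in $\gamma$ and the gaps. At $\gamma=0$, for $3\le j\le n$,

$$Q_{b_j}=g_j''^{\,2},\qquad Q_{a_j}=g_j'^{\,2},\qquad Q_{v_{j-1}}=g_j^2+(g_j+g_j'+g_j'')^2 .$$

These determine the variations of $g_j'',g_j',g_j$ in turn. Then $U_{v_n}$, which is the sum of all gaps, determines the variation of $g_2$. So the polynomial is not zero.

Since $\gamma$ is a nonconstant analytic function of $h$, this Jacobian is nonzero on a dense open set of values of $(h,\text{gaps})$. By §9.2 we can choose $R$ so that $D\Phi_0(R)$ is invertible and $h$ avoids the discrete set above. Then $DF(\varepsilon^2R)$ is invertible for all small $\varepsilon>0$. ∎
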